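\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\tX}{\widetilde X}
\newcommand{\tF}{\widetilde F}
\newcommand{\tx}{\tilde x}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{The degree of a variety with large fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective variety of dimension $n$ with generically large
fundamental group has degree at least $\binom{2n+1}{n}$ in every projective embedding.
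This applies whenever the universal cover is Stein, and so it answers a question of Ein,
Ilic and Lazarsfeld for embeddings, with an exponential bound. More generally, for fixed
$k\geq 1$, the least degree of an $n$-fold of Shafarevich dimension $k$ has order $n^k$.
\end{abstract}
\maketitle

\section{Introduction}

A projective variety of small degree should have simple topology. For example, a smooth
$n$-fold of degree at most $n$ is simply connected, see \cite{GL80} and \cite{FL81}. At the
other extreme are the varieties with generically large fundamental group, those whose
universal cover has no compact subvariety of positive dimension through a very general
point. A curve with this property has degree at least three. For an abelian variety of
dimension $n$, the double point formula shows that the degree is at least
$\binom{2n+1}{n}$, as in Van de Ven's argument \cite{VdV75}, and Riemann--Roch shows that it
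is divisible by $n!$.

Much less is known when the tangent bundle is not trivial. Ein, Ilic and Lazarsfeld proved
in \cite{EIL98} that if the cotangent bundle of $X$ is nef, then every finite morphism
$X\to\PP^n$, and hence every embedding of $X$, has degree at least
$2^{\lfloor\sqrt n\rfloor}$. They suggested that the correct bound should be exponential,
or even factorial, and they asked whether there are similar bounds under a hypothesis on
the universal cover, for example that it is a bounded Stein domain. We prove an exponential
bound for embeddings, under a much weaker hypothesis:

\begin{theorem}\label{t_large}
Let $X\subset\PP^N$ be a smooth projective variety of dimension $n\geq1$ and degree $d$.
If $X$ has generically large fundamental group, then
$$
d\geq\binom{2n+1}{n}.
$$
Equality holds if and only if $X$ is a plane cubic, or an abelian or bielliptic surface of
degree ten in $\PP^4$.
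\end{theorem}

The bound has order $4^n/\sqrt n$. Both kinds of surface exist, see \cite{HM73} and
\cite{Serrano90}.

In general, the size of the fundamental group is measured by the Shafarevich dimension,
which is recalled in \S\ref{s_shaf}. It is zero when the group is finite, and it is $n$
when the group is generically large.

\begin{theorem}\label{t_shaf}
Let $X\subset\PP^N$ be a smooth projective variety of dimension $n$, degree $d$ and
Shafarevich dimension $k\geq1$. Then
$$
d\geq\frac1k\binom{n+k}{k}\qquad\text{and}\qquad d\geq\binom{2k+1}{k}.
$$
\end{theorem}

For fixed $k$ the order of growth $n^k$ is optimal. Indeed, if $A$ is an embedded abelian
variety of dimension $k$, then the Segre embedding of $A\times\PP^{n-k}$ has degree
$\binom nk\deg A$. Here are two consequences:

\begin{corollary}\label{c_stein}
Let $X$ be a smooth projective variety of dimension $n\geq 1$, whose universal cover is
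Stein, or contractible, or a domain in $\mathbb C^n$. Then every projective embedding of
$X$ has degree at least $\binom{2n+1}{n}$.
\end{corollary}

\begin{corollary}\label{c_curve}
Let $X$ be a smooth projective variety of dimension $n$ and degree less than
$(n+1)(n+2)/4$. Then $\pi_1(X)$ is either finite, or it has a finite normal subgroup whose
quotient is the fundamental group of a compact orbifold curve.
\end{corollary}

The cotangent bundle need not be nef in \eqref{c_stein}. For example, let $X$ be a double
cover of an abelian variety of dimension at least two, branched along a smooth ample
divisor. Its universal cover is Stein, but the conormal bundle of the ramification divisor
$R$ is a negative direct summand of $\Omega_X|_R$. Thus one cannot appeal to the
positivity of the Segre classes of $\Omega_X$.

Instead we combine Van de Ven's use of the double point formula with $L^2$ methods on the
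universal cover. The idea of comparing sections on an infinite cover with sections on the
formal neighbourhood of a compact subvariety is due to Napier and Ramachandran
\cite{NR98}. Poincar\'e series are used as in \cite{Gromov91} and \cite{Kollar95}. The
growth of local positivity on covers was studied by Takayama \cite{Takayama99},
\cite{Takayama03}, and for finite covers in \cite{DD19}, and \eqref{t_lift} is a result of
the same kind. For the relation between linear representations of the fundamental group
and symmetric differentials, see \cite{BKT13}.

Here is an outline of the proof of \eqref{t_large}. The double point formula gives
$d^2\geq\mu_0+\dots+\mu_n$, where the $\mu_j$ are certain Segre numbers. For an abelian
variety $\mu_j=\binom{n+j}{j}d$, and we show that this is the smallest possible value. We
first find one line bundle on the universal cover whose square integrable sections separate
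jets of every order at a very general point. This is done by making that point an isolated
zero of a very deep multiplier ideal, see \S\ref{s_lift}. Poincar\'e series in two
variables turn these sections into sections on the infinitesimal neighbourhoods of the
diagonal of $X\times X$. On the other hand, the secant line map gives a vanishing theorem,
which bounds the number of such sections from above in terms of $\mu_j$, see
\S\ref{s_diag}. To prove \eqref{t_shaf} we replace the point by a fibre of the Shafarevich
map, and we count leading terms, see \S\ref{s_sym}.

Our results leave open two parts of the problem raised in \cite{EIL98}.

\begin{question}
Is there a constant $c>0$ such that $d\geq c^n\,n!$ in \eqref{t_large}?
\end{question}

Products of plane cubics show that one cannot do better than this.

\begin{question}\label{q_finite}
Under the hypothesis of \eqref{t_large}, is the degree of every finite morphism
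$X\to\PP^n$ at least exponential in $n$?
\end{question}

The proof below does not apply to \eqref{q_finite}, since it needs the secant line map to
be a morphism.

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbb C$. Throughout, $X\subset\PP^N$ is a smooth irreducible
projective variety of dimension $n\geq1$ and degree $d$, with hyperplane class $H$. A point
is \textbf{very general} if it avoids a suitable countable union of proper subvarieties.
Projective bundles parametrise quotients. On a product of two subvarieties of $\PP^N$ we
write $H_1$ and $H_2$ for the two hyperplane classes, and $\cO(p,q)=\cO(pH_1+qH_2)$.

Let $u\colon\tX\to X$ be the universal cover and let $\Gamma=\pi_1(X)$. We give $\tX$ the
pullback of the Fubini--Study metric, which is complete. Every line bundle $L$ on $X$ is
given a smooth hermitian metric, and its pullback to $\tX$ is again denoted $L$. We write
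$\cH(L)$ for the space of square integrable holomorphic sections of $L$ on $\tX$.

\subsection{The Shafarevich map}\label{s_shaf}
We call an irreducible subvariety $Z\subset X$ \textbf{small} if the fundamental group of
its normalisation has finite image in $\Gamma$. The small subvarieties are exactly the
images of the compact irreducible analytic subsets of $\tX$. The following is due to
Campana \cite{Campana94} and Koll\'ar \cite{Kollar93}:

\begin{theorem}\label{t_ck}
There is a dense Zariski open subset $X^0\subset X$ and a smooth proper morphism
$\rho\colon X^0\to S$ onto a smooth variety, whose fibres are connected and small, such
that every small subvariety through a very general point is contained in the fibre through
that point.
\end{theorem}

The \textbf{Shafarevich dimension} of $X$ is $k=\dim S$. The fundamental group is
\textbf{generically large} if $k=n$.

\begin{lemma}\label{l_meet}
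Let $F$ be the fibre of $\rho$ through a very general point. Then every small subvariety
$Z$ which meets $F$ is contained in $F$.
\end{lemma}
\begin{proof}
Pick a smooth dense open subset $C$ of the closure of $\rho(Z\cap X^0)$ in $S$, and a
smooth dense open subset $Z^0$ of $Z$ contained in $T^0=\rho^{-1}(C)$. As $Z^0\to C$ is
dominant, the image of $\pi_1(Z^0)$ has finite index in $\pi_1(C)$. So $\pi_1(Z^0)$ and the
normal subgroup coming from a fibre generate a subgroup of finite index in $\pi_1(T^0)$.
Both have finite image in $\Gamma$. Hence the closure $T$ of $T^0$ is small. As $T$
contains $F$, \eqref{t_ck} implies that $T=F$, and so $Z\subset F$.
\end{proof}

\begin{lemma}\label{l_cut}
If $1\leq k\leq j\leq n$, then $X$ has a smooth linear section $X_j$ of dimension $j$ and
Shafarevich dimension $k$.
\end{lemma}
\begin{proof}
Take a general linear section through a very general point. The general fibre of
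$\rho|_{X_j}$ has dimension $j-k$. A subvariety which is small in $X_j$ is small in $X$, so
that the Shafarevich dimension of $X_j$ is at least $k$. This is enough if $j=1$. If
$j\geq2$ then $\pi_1(X_j)=\Gamma$ by the Lefschetz theorem. Thus the components of the
fibres of $\rho|_{X_j}$ are small in $X_j$, and we have equality.
\end{proof}

\subsection{Square integrable sections}
Let $Q\subset\tX$ be compact. The mean value inequality gives a constant $C_Q$ such that
\begin{equation}\label{e_mean}
\sum_{\gamma\in\Gamma}\ \sup_{\gamma Q}|f|^2\leq C_Q\|f\|^2
\qquad\text{for all } f\in\cH(L).\tag{$*$}
\end{equation}
In particular $|f|$ is bounded and it tends to zero at infinity. We will use the following
standard form of the $L^2$ method.

\begin{lemma}\label{l_nadel}
Let $G$ and $G'$ be line bundles on $X$ such that $G'-G-K_X$ is ample. Let
$s_1,\dots,s_p$ be bounded holomorphic sections of $G$ on $\tX$, not all zero, and let
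$\cJ$ be the ideal sheaf of germs $g$ such that $|g|^2/\sum|s_i|^2$ is locally integrable.
Let $C$ be a compact connected component of the common zero locus of the $s_i$.

Then every section $\sigma$ of $G'\otimes\cO_{\tX}/\cJ$ which is supported on $C$ is the
image of an element of $\cH(G')$.
\end{lemma}
\begin{proof}
Glue local holomorphic lifts $\sigma_\alpha$ of $\sigma$ by a partition of unity. We obtain
a smooth section $\tau=\sum\chi_\alpha\sigma_\alpha$, whose support is compact and meets
the common zero locus only in $C$. Near $C$ we have
$\bar\partial\tau=\sum_\alpha(\sigma_\alpha-\sigma_\beta)\bar\partial\chi_\alpha$, so that
$\bar\partial\tau$ is square integrable for the weight $1/\sum|s_i|^2$.

The $s_i$ define a singular metric on $G$ with semipositive curvature. Multiplying by a
metric of positive curvature on $G'-G-K_X$, we get a metric on $G'-K_X$ whose curvature
dominates a positive multiple of the complete K\"ahler form of $\tX$. By
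\cite[Th\'eor\`eme 5.1]{Demailly82}, there is a solution of
$\bar\partial w=\bar\partial\tau$ which is square integrable for the same weight. Then
$\tau-w$ is holomorphic, it is congruent to $\sigma$ modulo $\cJ$, and it belongs to
$\cH(G')$ because the $s_i$ are bounded.
\end{proof}

\subsection{Double points}\label{s_double}

\begin{definition}
For $0\leq j\leq n$, let
$$
\mu_j=\mu_j(X)=\int_X H^{n-j}\,(1+H)^{n+j}\,c(T_X)^{-1}.
$$
\end{definition}

Thus $\mu_0=d$ and $\mu_1=(n+1)d+K_X\cdot H^{n-1}$. By adjunction, $\mu_j$ does not change
if $X$ is replaced by a smooth linear section of dimension at least $j$.

Let $J$ be the bundle of first order jets of $\cO_X(1)$. It is globally generated and there
is an exact sequence
$$
0\longrightarrow\Omega_X(1)\longrightarrow J\longrightarrow\cO_X(1)\longrightarrow0.
$$
By \cite[Example 3.1.1]{Fulton98}, $\mu_n$ is the top self-intersection of
$\cO_{\PP(J)}(1)$. As this line bundle is nef,
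\begin{equation}\label{e_vol}
h^0(X,\Sym^mJ)=\frac{\mu_n}{(2n)!}\,m^{2n}+O(m^{2n-1}).\tag{$**$}
\end{equation}

Let $Y\subset X$ be a smooth linear section of dimension $j$, embedded diagonally in
$Y\times X$. Let $B_Y$ be the blow up of $Y\times X$ along $Y$, with exceptional divisor
$E$. The normal bundle of $Y$ is $T_X|_Y$, so that by \cite[Corollary 4.2.2]{Fulton98}
\begin{equation}\label{e_blow}
(H_i-E)^{n+j}=H_i^{n+j}-\mu_j\qquad\text{on $B_Y$, for } i=1,2.\tag{$\dagger$}
\end{equation}
The scheme-theoretic intersection of $Y\times X$ with the diagonal of $\PP^N\times\PP^N$ is
$Y$. Hence sending two points to the line which they span defines a morphism from $B_Y$ to
the Grassmannian. The pullback $\cS$ of the universal rank two quotient bundle is globally
generated, with determinant $H_1+H_2-E$. The two points give exact sequences
\begin{gather*}
0\longrightarrow\cO(H_2-E)\longrightarrow\cS\longrightarrow\cO(H_1)\longrightarrow0,\\
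0\longrightarrow\cO(H_1-E)\longrightarrow\cS\longrightarrow\cO(H_2)\longrightarrow0.
\end{gather*}
The next lemma is the classical double point inequality.

\begin{lemma}\label{l_double}
$d^2\geq\mu_0+\mu_1+\dots+\mu_n$.
\end{lemma}
\begin{proof}
We work on $B_X$. The top self-intersection of $\cO_{\PP(\cS)}(1)$ is non-negative. By the
first exact sequence it is equal to
$$
\sum_{j=0}^nH_1^{n-j}\cdot(H_2-E)^{n+j}.
$$
The class $H_1^{n-j}$ is represented by $B_Y$, where $\dim Y=j$. By \eqref{e_blow}, the
term with $j=0$ is $d^2-\mu_0$ and the other terms are $-\mu_j$.
\end{proof}

\section{Lifting jets}\label{s_lift}

The following notation will be used in this section and the next two.
\begin{enumerate}
\item $X$ has Shafarevich dimension $k\geq1$.
\item $x\in X$ is a very general point, $F$ is the fibre of $\rho$ through $x$, and
$\tx\in\tX$ lies over $x$.
\item $\tF$ is the component of $u^{-1}(F)$ through $\tx$, and $I$ is its ideal sheaf.
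\item $\ell$ is a positive integer such that $(\ell-n)H-K_X$ is ample.
\item $L=\cO_X(\ell)$ and $M=\cO_X(2\ell)$.
\end{enumerate}
Note that $\tF$ is a compact submanifold of codimension $k$ with trivial normal bundle. By
Kodaira vanishing, $M|_{\tF}$ has no higher cohomology. Set
$$
V_a=H^0(\tX,M\otimes\cO_{\tX}/I^{a+1})\qquad\text{and}\qquad r=h^0(\tF,M)>0.
$$
As $I^a/I^{a+1}$ is a trivial bundle on $\tF$, the maps $V_{a+1}\to V_a$ are surjective and
$\dim V_a=r\binom{a+k}{k}$.

\begin{lemma}\label{l_delta}
For every $z\in\tX$ there is $f\in\cH(L)$ such that $f(z)\neq0$ and $f(\gamma z)=0$ for
all $\gamma\in\Gamma$, $\gamma\neq1$.
\end{lemma}
\begin{proof}
Apply \eqref{l_nadel} to $G=\cO_X(n)$, $G'=L$ and $C=\{z\}$, where the $s_i$ are the
monomials of degree $n$ in a basis of the linear forms which vanish at $u(z)$. In this case
$\cJ$ is the ideal of the reduced set $\Gamma z$.
\end{proof}

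\begin{lemma}\label{l_compact}
If $W\subset\cH(L)$ has finite codimension, then its base locus $Z$ is compact.
\end{lemma}
\begin{proof}
By \eqref{l_delta} and the compactness of $X$, there are $f_1,\dots,f_p\in\cH(L)$ and
$\eta>0$ such that at every point of $\tX$ some translate $\gamma^*f_i$ has norm at least
$\eta$. These translates are uniformly bounded.

The restrictions to $Z$ of the elements of $\cH(L)$ form a finite dimensional space of
sections, each of which tends to zero at infinity. A uniformly bounded subset of this space
therefore tends to zero at infinity uniformly. Applying this to the translates
$\gamma^*f_i$, we see that the closed set $Z$ is compact.
\end{proof}

The point of the next result is that $M$ does not depend on $a$.

\begin{theorem}\label{t_lift}
The restriction map $\cH(M)\to V_a$ is surjective for every $a\geq0$.
\end{theorem}
\begin{proof}
Let $W\subset\cH(L)$ be the space of sections which vanish to order at least $a+k$ along
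$\tF$. It has finite codimension, as $\tF$ is compact. By \eqref{l_compact} its base locus
is compact, and so by \eqref{l_meet} every irreducible component of the base locus which
meets $\tF$ is contained in $\tF$. Thus we may find $s_1,\dots,s_p\in W$ whose common zero
locus is equal to $\tF$ in a neighbourhood of $\tF$.

Let $\cJ$ be the corresponding multiplier ideal. If $t_1,\dots,t_k$ are local equations for
$\tF$, then $\sum|s_i|^2=O(|t|^{2(a+k)})$. It follows that near $\tF$
$$
I^{b+1}\subset\cJ\subset I^{a+1}
$$
for some $b\geq a$. Given an element of $V_a$, lift it to $V_b$ and reduce modulo $\cJ$.
The result lifts to $\cH(M)$ by \eqref{l_nadel}, applied to $G=L$, $G'=M$ and $C=\tF$.
\end{proof}

We fix a basis of the fibre of $L$ at $\tx$.

\begin{corollary}\label{c_series}
For every $a\geq0$ and $\sigma\in V_a$, there is a holomorphic section $\Phi$ of
$L\boxtimes M$ on $\tX\times\tX$, invariant under the diagonal action of $\Gamma$, such
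that $\Phi(\tx,\cdot)$ restricts to $\sigma$.
\end{corollary}
\begin{proof}
Lift $\sigma$ to $g\in\cH(M)$. Take $f$ as in \eqref{l_delta}, with $z=\tx$ and
$f(\tx)=1$, and set
$$
\Phi(z,y)=\sum_{\gamma\in\Gamma}f(\gamma z)\otimes g(\gamma y).
$$
This series converges locally uniformly, by \eqref{e_mean} and the Cauchy--Schwarz
inequality. It is invariant and $\Phi(\tx,\cdot)=g$.
\end{proof}

\section{Sections near the diagonal}\label{s_diag}

In this section we compare the numbers $\mu_j$ with those of an abelian variety.

\begin{proposition}\label{p_large}
If $k=n$, then $\mu_j\geq\binom{n+j}{j}d$ for $0\leq j\leq n$.
\end{proposition}
\begin{proof}
We may assume that $j\geq1$. Let $Y$ be a smooth connected linear section of dimension $j$
through $x$, and let $\mathfrak d$ be the ideal sheaf of $Y$ in $Y\times X$. We estimate
$$
h(a,p,q)=h^0\bigl(Y\times X,\cO(p,q)\otimes\cO/\mathfrak d^a\bigr)
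$$
in two ways.

The direct image $\mathcal P$ of $\cO(\ell,2\ell)\otimes\cO/\mathfrak d^a$ on $Y$ is locally
free of rank $\binom{a+n-1}{n}$. As $\tF=\{\tx\}$, its fibre at $x$ is $V_{a-1}$. Each
infinitesimal neighbourhood of the diagonal of $X\times X$ is the quotient by $\Gamma$ of
the corresponding neighbourhood of the diagonal of $\tX\times\tX$. Hence the sections
$\Phi$ of \eqref{c_series} induce sections of $\mathcal P$, which are algebraic by GAGA,
and which generate $\mathcal P$ at $x$. So $\mathcal P$ contains a trivial subsheaf of the
same rank. If $q\geq2\ell$, then multiplication by a section of $\cO(0,q-2\ell)$ which does
not vanish at $(x,x)$ is injective on $\mathcal P$. Thus
\begin{equation}\label{e_lower}
h(a,p,q)\geq\binom{a+n-1}{n}\,h^0(Y,\cO_Y(p-\ell)).\tag{a}
\end{equation}

Now we work on $B_Y$. Let $D=H_1-E$ and $A=2H_1+2H_2-E$. The divisor $A$ is ample, since
$H_1+H_2-E$ is free and ample over $Y\times X$. Fix a rational number $\epsilon>0$ and let
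$m$ be sufficiently large and divisible. Differentiation in the direction of the quotient
$\cS\to\cO(H_2)$ gives an exact sequence
$$
0\longrightarrow\cO(mD)\longrightarrow\Sym^m\cS\longrightarrow
\Sym^{m-1}\cS\otimes\cO(H_2)\longrightarrow0.
$$
Twist this by $m\epsilon A$. As $\cO_{\PP(\cS)}(1)+\epsilon A$ is ample, the last two terms
then have no higher cohomology, by Serre vanishing on $\PP(\cS)$. Therefore
$$
H^i(B_Y,m(D+\epsilon A))=0\qquad\text{for } i\geq2.
$$
Set
$$
a=(1+\epsilon)m,\qquad p=(1+2\epsilon)m\qquad\text{and}\qquad q=2\epsilon m.
$$
The cohomology of $m(D+\epsilon A)$ is that of $\mathfrak d^a(p,q)$ on $Y\times X$. The
long exact sequence of $\mathfrak d^a(p,q)\subset\cO(p,q)$ gives
\begin{equation}\label{e_upper}
h(a,p,q)\leq h^0(Y\times X,\cO(p,q))-\chi(B_Y,m(D+\epsilon A)).\tag{b}
\end{equation}
Combine \eqref{e_lower} and \eqref{e_upper}, multiply by $(n+j)!/m^{n+j}$, and let $m$ tend
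to infinity. We get
$$
\binom{n+j}{j}(1+2\epsilon)^j\Bigl((1+\epsilon)^nd-(2\epsilon)^nd^2\Bigr)
\leq-(D+\epsilon A)^{n+j}.
$$
Finally let $\epsilon$ tend to zero. By \eqref{e_blow}, $-D^{n+j}=\mu_j$.
\end{proof}

\section{Symmetric differentials}\label{s_sym}

We now allow any $k\geq1$, and we prove:

\begin{proposition}\label{p_shaf}
$\displaystyle\mu_n\geq\frac1k\binom{n+k-1}{n}d$.
\end{proposition}

The fibres of $\rho$ are the leaves of a saturated foliation on $X$. Let $U\supset X^0$ be
the open set where this foliation is a subbundle of $T_X$, and let $\cN\subset\Omega_U$ be
its conormal bundle, which has rank $k$. The complement of $U$ has codimension at least
two. By Hartogs' theorem and GAGA, the space of holomorphic sections
$$
R_{j,m}=H^0(U,\Sym^j\cN\otimes\cO(m))
$$
is a subspace of $H^0(X,\Sym^j\Omega_X\otimes\cO(m))$. These spaces form a bigraded
integral domain.

\begin{lemma}\label{l_count}
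There is an integer $c\geq0$ such that for all $a\geq0$ and $m\geq0$
$$
\sum_{j=0}^a\dim R_{j,m+c}\geq\binom{a+k}{k}h^0(X,\cO_X(m)).
$$
\end{lemma}
\begin{proof}
For $z$ near $\tx$, let $\tF_z$ be the compact leaf through $z$. By Kodaira vanishing, the
spaces $H^0(\tF_z,M)$ form a vector bundle of rank $r$. An element of $H^0(\tF,M)$ is
determined by its jet of some fixed order at $\tx$. The differential operators
$M\to\cO_U$ along the leaves, of at most this order, form an algebraic vector bundle on
$U$, which is globally generated after a twist. So there are an integer $c'\geq0$ and
differential operators
$$
\lambda_1,\dots,\lambda_r\colon M|_U\longrightarrow\cO_U(c')
$$
along the leaves, such that $s\mapsto(\lambda_1s(z),\dots,\lambda_rs(z))$ is injective on
$H^0(\tF_z,M)$ for $z=\tx$, and hence for all $z$ near $\tx$. Set $c=\ell+c'$.

Let $\Psi$ be a $\Gamma$-invariant holomorphic section of $\cO(m+\ell)\boxtimes M$ on
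$\tX\times\tX$. Pick local coordinates $(t,w)$ on $u^{-1}(U)$, such that the leaves are the
level sets of $t=(t_1,\dots,t_k)$, and trivialise the line bundles. Near the diagonal we
may write
$$
\Psi(z,y)=\sum_{\alpha}\Psi_\alpha(z,w(y))\,(t(y)-t(z))^\alpha.
$$
The \textbf{order} of $\Psi$ is the least $|\alpha|$ such that $\Psi_\alpha$ is not
identically zero. It does not depend on the chart, as $U$ is connected.

Suppose that $\Psi$ has order at least $j$. Under a change of chart, $t$ is replaced by a
function of $t$ alone. Therefore
$$
\sum_{|\alpha|=j}\Psi_\alpha(z,\cdot)\,(dt)^\alpha
$$
is a well defined germ of a section of $M$ along the leaf through $z$, with values in the
fibre of $\Sym^j\cN\otimes\cO(m+\ell)$ at $z$. Applying $\lambda_1,\dots,\lambda_r$ and
evaluating at $z$, we obtain an element of $R_{j,m+c}^{\oplus r}$. When $z$ is near $\tx$
we may take $t$ to be pulled back from $S$, and then the germs $\Psi_\alpha(z,\cdot)$ with
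$|\alpha|=j$ extend to sections of $M$ on the whole of $\tF_z$. By our choice of the
$\lambda_i$, this element of $R_{j,m+c}^{\oplus r}$ is zero only if $\Psi$ has order
greater than $j$. Thus a vector space of sections $\Psi$, whose non-zero elements all have
order at most $a$, has dimension at most
$$
r\sum_{j=0}^a\dim R_{j,m+c}.
$$

It remains to exhibit such a space, of dimension $r\binom{a+k}{k}h^0(X,\cO_X(m))$. Apply
\eqref{c_series} to a basis of $V_a$, to get sections $\Phi_\nu$. As $\tF$ is connected,
the linear independence of the $\Phi_\nu(\tx,\cdot)$ in $V_a$ is detected by finitely many
derivatives $\partial_t^\alpha\partial_w^\beta$ at $\tx$, with $|\alpha|\leq a$. By
continuity, for $z$ near $\tx$ no non-trivial linear combination of the
$\Phi_\nu(z,\cdot)$ vanishes to order greater than $a$ along the leaf through $z$. Hence
$$
\Psi(z,y)=\sum_\nu h_\nu(z)\,\Phi_\nu(z,y),\qquad h_\nu\in H^0(X,\cO_X(m)),
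$$
has order at most $a$, unless every $h_\nu$ is zero.
\end{proof}

\begin{lemma}\label{l_growth}
$\displaystyle\liminf_{a\to\infty}\frac{\dim R_{a,a}}{a^{n+k-1}}\geq\frac{d}{k!\,n!}$.
\end{lemma}
\begin{proof}
Taking $m=0$ in \eqref{l_count}, we see that $R_{q,c}\neq0$ for infinitely many $q$. Fix
such a $q>c$ and a non-zero $\theta\in R_{q,c}$. Fix also $c_1\geq0$ and a non-zero
$\theta_1\in R_{1,c_1}$. For $a$ large, set
$$
m=\lfloor(1-c/q)a\rfloor-c-c_1q.
$$
Given $0\leq j\leq a$, write $a-j=bq+e$, where $0\leq e<q$. Then $m+c+bc+ec_1\leq a$.
Multiplying by $\theta^b\theta_1^e$ and by a power of a linear form, we get an injection
$R_{j,m+c}\to R_{a,a}$. So \eqref{l_count} implies that
$$
(a+1)\dim R_{a,a}\geq\binom{a+k}{k}h^0(X,\cO_X(m)).
$$
The lower limit is therefore at least $(1-c/q)^nd/(k!\,n!)$. Now let $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of \eqref{p_shaf}]
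The bundle $J$ is globally generated of rank $n+1$, and $\cN(1)$ is a subbundle of $J|_U$
of rank $k$. Pick a subspace $W\subset H^0(X,J)$ of dimension $n-k+1$ which is
complementary to $\cN(1)$ at the generic point. Then multiplication gives an injection
$$
\bigoplus_{a=0}^mR_{a,a}\otimes\Sym^{m-a}W\longrightarrow H^0(X,\Sym^mJ).
$$
By \eqref{e_vol} and \eqref{l_growth},
$$
\frac{\mu_n}{(2n)!}\geq\frac{d}{k!\,n!}\int_0^1s^{n+k-1}\frac{(1-s)^{n-k}}{(n-k)!}\,ds
=\frac{d}{k!\,n!}\cdot\frac{(n+k-1)!}{(2n)!},
$$
which is the required inequality.
\end{proof}

\section{Proof of \eqref{t_large} and \eqref{t_shaf}}

\begin{proof}[Proof of \eqref{t_large}]
By \eqref{l_double} and \eqref{p_large},
$$
d^2\geq\sum_{j=0}^n\mu_j\geq d\sum_{j=0}^n\binom{n+j}{j}=d\binom{2n+1}{n}.
$$

Suppose that equality holds. Then $\mu_1=(n+1)d$, so that $K_X\cdot H^{n-1}=0$. Rational
curves are small, and so $X$ is not uniruled. By \cite{BDPP13}, $K_X$ is pseudo-effective,
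and hence it is numerically trivial. By the decomposition theorem \cite{Beauville83}, a
finite \'etale cover of $X$ is the product of an abelian variety and a simply connected
variety. The second factor is a point, as $k=n$. By Riemann--Roch and Kodaira vanishing,
$$
\binom{2n+1}{n}=d=n!\,h^0(X,\cO_X(1))\geq n!\,(n+2).
$$
This is impossible if $n\geq4$. It is also impossible if $n=3$, since $6$ does not divide
$35$. If $n=1$ then $X$ is a plane cubic. If $n=2$ then $X$ is an abelian or bielliptic
surface of degree ten, and $h^0(X,\cO_X(1))=5$. Conversely, the universal cover of each of
these varieties is $\mathbb C^n$, and they attain the bound.
\end{proof}

\begin{proof}[Proof of \eqref{t_shaf}]
Let $X_j$, for $k\leq j\leq n$, be the linear sections given by \eqref{l_cut}. The second
inequality is \eqref{t_large}, applied to $X_k$.

If $j\leq k$, then $\mu_j=\mu_j(X_k)\geq\binom{k+j}{j}d$, by \eqref{p_large}. If $j>k$,
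then we may apply \eqref{p_shaf} to $X_j$. In either case
$\mu_j\geq\frac1k\binom{j+k-1}{j}d$. By \eqref{l_double},
$$
d\geq\frac1k\sum_{j=0}^n\binom{j+k-1}{j}=\frac1k\binom{n+k}{k}.
$$
\end{proof}

\begin{proof}[Proof of \eqref{c_stein}]
In each case $\tX$ has no compact subvariety of positive dimension. If $\tX$ is
contractible this holds because its K\"ahler form is exact, and otherwise it holds because
holomorphic functions separate points. Now apply \eqref{t_large}.
\end{proof}

\begin{proof}[Proof of \eqref{c_curve}]
We may assume that $n\geq2$. Then $\frac1k\binom{n+k}{k}$ is a non-decreasing function of
$k\geq 1$, so that $k\leq1$ by \eqref{t_shaf}. If $k=0$ then $\Gamma$ is finite. If $k=1$
then the fibres of $\rho$ are disjoint divisors on $X$, and so $\rho$ extends to a morphism
onto a smooth projective curve. The image of $\pi_1(F)$ is a finite normal subgroup of
$\Gamma$, and the quotient is the orbifold fundamental group of this curve, with
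multiplicities given by the multiple fibres.
\end{proof}

\end{document}
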